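# Sharp Column-Density Limits on T Violation for Neutrino Oscillations in Matter

Claude

*Autonomous unpublished manuscript*

**Abstract.** In vacuum the T-violating asymmetry of three-neutrino oscillations is at most $6\sqrt3\,|J|$, where $J$ is the Jarlskog invariant. Matter can raise this ceiling. We find the best possible replacement for $6\sqrt3$ as a function of the electron column density, valid for all energies, masses and mixing angles, separately for uniform, symmetric and arbitrary density profiles. Each ceiling grows quadratically with the column. For given mixing angles we prove that no symmetric profile can exceed the vacuum envelope with an explicitly shifted $\theta_{13}$. In the regime studied by Parke and Weiler we also obtain the exact optimum: the column that lifts their peak 24% above the vacuum envelope can be rearranged to give 70%, and no more. All results are analytical.

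## 1 Introduction

Oscillations of three neutrinos depend on one CP- and T-violating phase $\delta$. Its effects are measured by the Jarlskog invariant [1],

$$J=s_{12}c_{12}\,s_{23}c_{23}\,s_{13}c_{13}^2\sin\delta ,\tag{1}$$

where $s_{jk}=\sin\theta_{jk}$ and $c_{jk}=\cos\theta_{jk}$ are vacuum quantities. Terrestrial beams also feel the potential $V=\sqrt2\,G_FN_e$ [2], and it is an old question how much this can amplify T violation [3, 4].

We consider the asymmetry

$$P_T=P(\nu_e\to\nu_\mu)-P_{\rm rev}(\nu_\mu\to\nu_e),\tag{2}$$

in which the second beam runs backwards along the same path. This is the proper T test of ref. [5], and it vanishes when $J=0$. For a profile symmetric about its midpoint, such as any chord of a spherical earth, the reversal is immaterial and all appearance channels have the same $|P_T|$ [5].

Parke and Weiler [6] treated constant density and hierarchical masses. They argued that a resonant growth of the Jarlskog factor is offset on terrestrial baselines by a longer oscillation length. They also found that the first peak of $P_T$ can be about 50% higher than the first vacuum peak, at a baseline near 3600 km.

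Later work has described the Jarlskog factor in uniform matter and its maxima very precisely [7]. For varying density there are perturbative formulas [8], the exact dependence on $\delta$ [9], and studies of the earth and of layered media [5, 10, 11]. Closest in spirit to our work is the minimum-width condition of Lunardini and Smirnov [12], which relates two-flavor conversion to the column density. We know of no earlier sharp bound of this kind for T violation.

Our bounds involve the amount of matter only through the dimensionless column

$$\Phi=\int|V|\,dx\equiv 2f .\tag{3}$$

For mantle rock with $Y_e\rho=1.5\ {\rm g\,cm^{-3}}$, $\Phi\simeq L/(1720\ {\rm km})$. The optimum of ref. [6] has $\Phi=2\pi/3$.

In this Letter we determine the smallest function $F$ for which

$$|P_T|\le |J|\,F(\Phi)\tag{4}$$

holds for all neutrino parameters and energies. We do this for arbitrary and symmetric profiles in Section 2, and for uniform matter in Section 3. In Section 4 we fix the mixing angles and bound the peaks at accelerator energies. The Appendix constructs the profiles that approach the bounds.

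## 2 How Large Can the Enhancement Be?

Let the path be $-l\le x\le l$, with $L=2l$, and put

$$\lambda_j=\frac{m_j^2}{2E},\qquad \Delta_{jk}=(\lambda_j-\lambda_k)\,l=\frac{\delta m^2_{jk}L}{4E}.$$

Write the mixing matrix as $U=R_{23}\,{\rm diag}(1,1,e^{i\delta})R_{13}R_{12}$, with angles in $(0,\pi/2)$. Its electron row $u$ is real and positive. In the mass basis the Hamiltonian is the real symmetric matrix

$$H(x)={\rm diag}(\lambda_1,\lambda_2,\lambda_3)+V(x)\,uu^T .$$

For antineutrinos $V\to-V$ and $\delta\to-\delta$, which affects none of our bounds.

Let $S(x,y)$ be the evolution operator and $\psi(x)=S(x,-l)u$. A dot will denote the bilinear product, without complex conjugation. The rescaled amplitudes $z_j=\psi_j/u_j$ satisfy

$$i z_j'=\lambda_jz_j+Va,\qquad z_j(-l)=1,\qquad a=u\cdot\psi=\sum_k w_kz_k ,\tag{5}$$

where $w_k=u_k^2$. Unitarity gives $|a|\le1$ and $\sum_k w_k|z_k|^2=1$. From now on $z_j$ without an argument means $z_j(l)$. Integrating eq. (5),

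$$z_j=e^{-2i\lambda_jl}-i\,e^{-i\lambda_jl}\int_{-l}^{l}V(x)\,e^{i\lambda_jx}a(x)\,dx .\tag{6}$$

The $\nu_e\to\nu_\mu$ amplitude is $\sum_j k_jz_j$, with $k_j=U_{\mu j}u_j$ and $\sum_j k_j=0$. Reversing the path transposes $S$, so the reversed amplitude is $\sum_j\bar k_jz_j$. Therefore

$$P_T=-4\,{\rm Im}(k_1\bar k_2)\;{\rm Im}\big[(z_1-z_3)\overline{(z_2-z_3)}\big].$$

Since $|{\rm Im}\,k_1\bar k_2|=|J|$, this says

$$|P_T|=8|J|\,\mathcal A,\tag{7}$$

where $\mathcal A$ is the area of the triangle with vertices $z_1,z_2,z_3$. Equation (7) is a geometrical form of the known $\sin\delta$ term [9]. In vacuum the vertices lie on the unit circle, and the equilateral triangle gives $6\sqrt3\,|J|$.

In matter, $\sum_k w_k|z_k|^2=1$ forces at least one vertex to lie in the closed unit disc. Call the other two $z_\pm$, their midpoint $M$, and their separation $2h$. Then

$$\mathcal A\le h\,(1+|M|),\qquad |M|^2+h^2=\tfrac12\big(|z_+|^2+|z_-|^2\big).\tag{8}$$

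**Arbitrary profiles.** Equation (6) gives $|z_j|\le r\equiv1+\Phi$. Hence $|M|^2+h^2\le r^2$, and eq. (4) holds with

$$\boxed{F_{\rm any}(\Phi)=8\max_{0\le\gamma\le\pi/2}\ r\sin\gamma\,(1+r\cos\gamma).}\tag{9}$$

Explicitly, $F_{\rm any}=8\,y^{1/2}(1+y)^{3/2}$ with $y=(\sqrt{1+8r^2}-1)/4$.

**Symmetric profiles.** If $V(-x)=V(x)$, the vertices obey a stronger constraint. The matrices $\overline{S(-x,0)}$ and $S(x,0)$ solve the same initial-value problem, so they are equal. The unit vectors $\chi(x)=S(0,x)u$ thus satisfy $\chi(-x)=\overline{\chi(x)}$. With $\chi_0=\chi(-l)$,

$$a(x)=\overline{\chi(x)}\cdot\chi_0,\qquad a(l)=\chi_0\cdot\chi_0 .\tag{10}$$

Fix $j$, and write $z=z_j$ and $\xi=e^{-i\lambda_jl}$. Equation (6) becomes

$$z=\xi^2-i\xi\,\rho\cdot\chi_0,\qquad \rho=\int_{-l}^{l}V(x)\,e^{i\lambda_jx}\,\overline{\chi(x)}\,dx .$$

The integrand is conjugated under $x\to-x$. So $\rho$ is a *real* vector, of length at most $\Phi$. It follows that

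$$
\begin{aligned}
|z|^2-1&={\rm Re}\big[(z-\xi^2)(\bar z+\bar\xi^2)\big]\\
&={\rm Im}\big[(\rho\cdot\chi_0)(\xi\bar z+\bar\xi)\big]
={\rm Im}\big[\xi\,\rho\cdot(\bar z\chi_0-\bar\chi_0)\big],
\end{aligned}
$$

where the last step uses the reality of $\rho$. The Cauchy–Schwarz inequality and eq. (10) now give

$$|z|^2-1\le\Phi\sqrt{|z|^2+1-2\,{\rm Re}\,[\bar z\,a(l)]}\;.\tag{11}$$

Average eq. (11) over $z=z_+$ and $z=z_-$. Concavity of the square root and $|a(l)|\le1$ yield

$$|M|^2+h^2-1\le\Phi\sqrt{(1+|M|)^2+h^2}\;.$$

Put $1+|M|=s\cos\gamma$ and $h=s\sin\gamma$. The inequality becomes $s^2-2s\cos\gamma\le\Phi s$, that is, $s\le\Phi+2\cos\gamma$. By eq. (8), $\mathcal A\le\frac12s^2\sin2\gamma$. Every symmetric profile therefore obeys eq. (4) with

$$\boxed{F_{\rm sym}(\Phi)=4\max_{0\le\gamma\le\pi/2}\ (\Phi+2\cos\gamma)^2\sin2\gamma .}\tag{12}$$

The maximum is at the root of $\Phi\cos2\gamma+2\cos3\gamma=0$ in $[\pi/6,\pi/4)$.

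The Appendix shows that neither eq. (9) nor eq. (12) can be lowered, at any value of $\Phi$.

## 3 Uniform Matter and Baseline Requirements

At constant density, the Naumov–Harrison–Scott relation [13] states that $J\,\delta m^2_{21}\delta m^2_{32}\delta m^2_{31}$ is unchanged by matter. As in ref. [6], it gives

$$|P_T|=16\,\big|J\,\Delta_{21}\Delta_{32}\Delta_{31}\ {\rm sinc}\,\Delta^{\rm m}_{21}\ {\rm sinc}\,\Delta^{\rm m}_{32}\ {\rm sinc}\,\Delta^{\rm m}_{31}\big| ,\tag{13}$$

where ${\rm sinc}\,x=\sin x/x$ and the superscript denotes values in matter. We now maximize this expression globally, over all peaks and with no hierarchy assumed.

We may take $V>0$, since $H\to-H$ leaves eq. (13) unchanged. In this section, label the levels in increasing order. Let $d_j$ be the amount by which matter shifts $\lambda_jl$, and put $g_1=\Delta^{\rm m}_{21}$, $g_2=\Delta^{\rm m}_{32}$.

The perturbation is positive and of rank one, so the vacuum and matter eigenvalues interlace. This gives $d_j\ge0$ and $d_2\le g_1$. The trace gives $d_1+d_2+d_3=f$. Writing $d=d_2$, we have

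$$\Delta_{21}=g_1+d_1-d\le g_1+f-2d,\qquad \Delta_{32}=g_2+d-d_3\le g_2+d .$$

Thus $|P_T|\le16|J|Q$, where

$$Q=(g_1+f-2d)(g_2+d)(g_1+g_2+f-d)\,\big|{\rm sinc}\,g_1\ {\rm sinc}\,g_2\ {\rm sinc}(g_1+g_2)\big|\tag{14}$$

and $0\le d\le\min(g_1,f)$. By continuity we may assume $g_1,g_2>0$. Define

$$K(p,q)=\big|(p+f)(q+f)\ {\rm sinc}\,p\ {\rm sinc}\,q\ \sin(p-q)\big| .$$

Then $Q=K(g_1+g_2,g_1)$ when $d=0$, and $Q=K(g_2,-g_1)$ when $d=g_1$. We claim that $Q$ is always at most some value of $K$ with $|p|,|q|\le\pi$.

*The first peak, $g_1+g_2<\pi$.* Make the replacement

$$(g_1,g_2,d)\to(g_1-2\sigma,\ g_2+\sigma,\ d-\sigma),\qquad \sigma=\min(d,\,g_1-d).$$

The three linear factors in eq. (14) do not change, and ${\rm sinc}\,g_1$ does not decrease. The arguments $g_2$ and $g_1+g_2$ move toward each other with fixed sum. Since $\log{\rm sinc}$ is concave on $(0,\pi)$, the product of their sincs does not decrease either. After the replacement $d=0$ or $d=g_1$, which proves the claim in this case.

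*The later peaks, $g_1+g_2\ge\pi$.* Let $\Pi=|\sin g_1\sin g_2\sin(g_1+g_2)|$, which we may assume nonzero. From $0\le d\le\min(g_1,f)$,

$$\frac{(g_2+d)(g_1+g_2+f-d)}{g_2(g_1+g_2)}=1+\frac d{g_2}+\frac{f-d}{g_2}\,\frac{g_2+d}{g_1+g_2}\le1+\frac f{g_2}.$$

Hence $Q\le\Pi\,(1+f/g_1)(1+f/g_2)$.

Let $\hat g_j\in(0,\pi)$ be $g_j$ modulo $\pi$. Form the triangle with two angles $\hat g_1,\hat g_2$ if their sum is below $\pi$, and with two angles $\pi-\hat g_1,\pi-\hat g_2$ otherwise. If $\alpha\le\beta$ are its two smallest angles, then $\Pi=\sin\alpha\sin\beta\sin(\alpha+\beta)$.

In the first case both $g_j$ are at least $\alpha$, and one of them exceeds $\pi$. In the second case both are at least $\alpha+\beta$. Either way,

$$Q\le\Pi\Big(1+\frac f\alpha\Big)\Big(1+\frac f{\alpha+\beta}\Big)=K(\alpha+\beta,\alpha).$$

This proves the claim. Uniform matter therefore obeys eq. (4) with

$$\boxed{F_{\rm uni}(\Phi)=4\max_{|p|,|q|\le\pi}\big|(\Phi+2p)(\Phi+2q)\ {\rm sinc}\,p\ {\rm sinc}\,q\ \sin(p-q)\big| .}\tag{15}$$

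This bound is also sharp, as shown in the Appendix.

The three ceilings, divided by the vacuum value $6\sqrt3$, are as follows. The columns $0.15$ and $0.7$ correspond roughly to baselines of 295 km and 1300 km in the crust.

| Profile | small $\Phi$ | $\Phi=0.15$ | $\Phi=0.7$ | $\Phi=2\pi/3$ |
|---|---|---|---|---|
| uniform | $1+9\Phi/(4\pi)$ | 1.11 | 1.60 | 3.4 |
| symmetric | $1+2\Phi/\sqrt3$ | 1.18 | 1.99 | 5.0 |
| arbitrary | $1+4\Phi/3$ | 1.21 | 2.12 | 5.5 |

At large $\Phi$, both $F_{\rm sym}$ and $F_{\rm any}$ behave as $4\Phi^2$. Taking $p=-q=2/3$ shows that $F_{\rm uni}>3.3\,\Phi^2$ for large $\Phi$. Quadratic growth thus occurs even at constant density, when a nearly unmixed $\nu_e$ is close to resonance with both other levels at once.

Conversely, eq. (12) implies $\sqrt{F_{\rm sym}(\Phi)}\le2\Phi+\sqrt{F_{\rm sym}(0)}$. Reaching $n$ times the vacuum maximum in a symmetric medium therefore requires

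$$\Phi\ge(27/4)^{1/4}\,(\sqrt n-1).\tag{16}$$

A factor of ten needs the equivalent of about 6000 km of mantle rock or more, whatever the neutrino parameters and the layering. Equations (12) and (16) turn the baseline argument of ref. [6] into an exact statement, which also covers paths through the core. Since they do not involve the energy, they hold for averages over any spectrum.

## 4 Magnitude of the Peaks for Given Mixing Angles

The ceilings above are approached when $\nu_e$ is nearly a mass eigenstate, which is not the case in nature. We now keep the angles fixed. At accelerator energies $\Delta_{21}$ is small, and the vacuum peaks follow the envelope $16|J\Delta_{21}|$. We ask how far a symmetric profile can exceed this envelope.

Introduce the real unit vectors

$$v=(c_{12},s_{12},0),\qquad n=(-s_{12},c_{12},0),\qquad t=-s_{13}v+c_{13}e_3 ,$$

where $e_3=(0,0,1)$ and $u=c_{13}v+s_{13}e_3$. The muon row of $U$ is $c_{23}n+s_{23}e^{i\delta}t$. With $A=n\cdot\psi(l)$ and $B=t\cdot\psi(l)$, we have the standard form [9]

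$$P_T=2\sin2\theta_{23}\sin\delta\ {\rm Im}(A\bar B).\tag{17}$$

Write $|B|=\sin2\kappa$ with $0\le\kappa\le\pi/4$.

We first bound $\kappa$. The third component of $\psi$ obeys

$$i\psi_3'=(\lambda_3+Vs_{13}^2)\psi_3+Vs_{13}c_{13}\,v\cdot\psi .$$

If $|\psi_3|=\sin\vartheta$, then $|v\cdot\psi|\le\cos\vartheta$. So $\vartheta$ starts at $\theta_{13}$ and grows at a rate of at most $|V|s_{13}c_{13}$. At the detector, $|B|\le s_{13}\cos\vartheta+c_{13}\sin\vartheta=\sin(\theta_{13}+\vartheta)$. Hence

$$\kappa\le\theta_{13}+\tfrac14\Phi\sin2\theta_{13}.\tag{18}$$

Next we bound $A$. Since $n\cdot u=0$,

$$i(n\cdot\psi)'=\lambda_n\,n\cdot\psi+\epsilon\,v\cdot\psi ,$$

where $\lambda_n=s_{12}^2\lambda_1+c_{12}^2\lambda_2$ and $\epsilon L=\Delta_{21}\sin2\theta_{12}$. Using $\psi(x)=S(x,0)\chi_0$,

$$A=-ie^{-i\lambda_nl}\,\tilde\rho\cdot\chi_0,\qquad \tilde\rho=\epsilon\int_{-l}^{l}e^{i\lambda_nx}\,S(x,0)^Tv\;dx .$$

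As before, symmetry makes $\tilde\rho$ real, and its length is at most $|\epsilon|L$.

Rephase $\chi_0$ so that $\chi_0\cdot\chi_0=|a(l)|$. Its real and imaginary parts are then orthogonal, with squared lengths $(1\pm|a(l)|)/2$. Unitarity gives $|a(l)|\le\sqrt{1-|B|^2}=\cos2\kappa$. Therefore

$$|A|\le|\epsilon|L\sqrt{\frac{1+|a(l)|}{2}}\le|\Delta_{21}|\sin2\theta_{12}\cos\kappa .\tag{19}$$

The function $\sin2\kappa\cos\kappa$ increases up to its maximum at $\sin\kappa=1/\sqrt3$. Combining eqs. (17)–(19), we obtain

$$\boxed{|P_T|\le16\,|J\Delta_{21}|\;G,\qquad G=\frac{\sin\theta_*\cos^2\theta_*}{s_{13}c_{13}^2},}\tag{20}$$

where

$$\theta_*=\min\Big(\theta_{13}+\tfrac14\Phi\sin2\theta_{13},\ \arcsin\tfrac1{\sqrt3}\Big).$$

This is the vacuum envelope with $\theta_{13}$ replaced by $\theta_*$. No expansion has been made. The bound holds for every symmetric profile, every energy and either mass ordering.

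For $\sin^2\theta_{13}=0.022$ it gives $G=1.07$, $1.32$ and $1.87$ at $\Phi=0.15$, $0.7$ and $2\pi/3$. The Appendix shows that, in the hierarchical limit, layered profiles reach at least the fraction $\cos^2(c_{13}^2\Phi/4)$ of the bound at these columns. For the measured angles and $\Phi\le0.7$, the factor $G$ is therefore within 3% of the best possible.

In the regime of ref. [6], where $\theta_{13}$ and $\Delta_{21}$ are both small, we can find the optimum exactly. Take $V\ge0$; the opposite sign is equivalent to reversing the signs of the $\lambda_j$. Set $\lambda_1=0$ and $\varphi(x)=\int_0^xV$. Let $\theta_{13}$ and $\Delta_{21}$ tend to zero, with the profile and $\Delta\equiv\Delta_{31}$ fixed.

The solution of eq. (5) depends continuously on $w$ and $\lambda$. In the limit $z_1(x)=z_2(x)=a(x)=e^{-i(\varphi+f)}$, and eq. (6) gives

$$z_3-z_1\to-i\,e^{-i(\Delta+f)}\big[2\sin(\Delta-f)+R\big],\qquad R=\int_{-l}^{l}V\cos(\lambda_3x-\varphi)\,dx .\tag{21}$$

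The exact equation $i(z_2-z_1)'=\lambda_2z_2$ gives

$$\frac{z_2-z_1}{\Delta_{21}}\to-2i\,e^{-if}X,\qquad X=\frac1L\int_{-l}^{l}\cos\varphi\,dx .$$

By eq. (7),

$$\frac{|P_T|}{16|J\Delta_{21}|}\to\Big|X\sin\Delta\,\big[\sin(\Delta-f)+\tfrac12R\big]\Big| .\tag{22}$$

Since $|X|\le1$ and $|R|\le\Phi$, this is at most

$$\boxed{G_0(\Phi)=\max_\Delta\ |\sin\Delta|\,\Big(\tfrac12\Phi+\big|\sin(\Delta-\tfrac12\Phi)\big|\Big).}\tag{23}$$

The Appendix shows that $G_0$ is the supremum of eq. (22) over $\Delta$ and over symmetric profiles of column $\Phi$.

The optimum of ref. [6] is uniform matter with $\Delta=\Phi=2\pi/3$. There eq. (22) equals $9\sqrt3/(4\pi)\simeq1.24$. (Their figure of 52% compares this peak with the first vacuum peak, which lies at a smaller $L/E$.) For the same column,

$$G_0(2\pi/3)\simeq1.70 .$$

Much of the gain needs only two layers. Put thin slabs, each of column $\pi/3$, at $\lambda_3x=\pm(k\pi+\pi/6)$, and choose $\Delta=k\pi+7\pi/12$. Then $R=2(-1)^k$, and eq. (22) equals

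$$\Big(1+\frac1{\sqrt2}\Big)\Big(1-\frac5{24k+14}\Big)\sin\frac{7\pi}{12}.$$

This is $1.43$ at the second peak ($k=1$) and $1.52$ at the third. Layering thus enhances the later peaks, which uniform matter generally suppresses [6].

## 5 Summary and Conclusions

The largest amplification of T violation by matter is fixed by the electron column. Equations (9), (12) and (15) give the exact supremum of $|P_T|/|J|$ for arbitrary, symmetric and uniform profiles. They assume no small angle, mass hierarchy or adiabaticity. A large amplification factor $n$ requires a column of order $\sqrt n$.

For given mixing angles, a symmetric medium can do no better than the vacuum envelope with $\theta_{13}$ increased by at most $\frac14\Phi\sin2\theta_{13}$. With the measured angles this limits the gain at 1300 km to about 32%. In the regime of ref. [6] the exact optimum is eq. (23). For their column it allows a gain of 70% over the vacuum envelope, compared with 24% at their peak.

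The extremal layered profiles are idealizations, and they use later peaks rather than the first. We have bounded probabilities only. Flux losses and energy resolution must be included separately in the design of an experiment.

## Appendix: Profiles That Approach the Bounds

The constructions use thin slabs placed in step with the oscillation, which is the idea of parametric resonance [14]. Rescaling $x$, $1/V$ and $E$ by a common factor changes neither $\Phi$ nor $P_T$. We may therefore choose $L$ freely.

**The three ceilings.** Equation (5) is regular at $w=(1,0,0)$. By continuity and eq. (7), every value of $8\mathcal A$ obtained there is a limit of values of $|P_T|/|J|$ with $J\ne0$. Take this $w$, with $\lambda_1=0$ and $V\ge0$, so that $a(x)=z_1(x)=\exp(-i\int_{-l}^xV)$.

For a symmetric profile the calculation of eq. (21) applies to both $j=2$ and $j=3$, and gives

$$8\mathcal A=4\,|\sin\Delta_{32}|\prod_{j=2,3}\big|2\sin(\Delta_{j1}-f)+R_j\big|,\qquad R_j=\int_{-l}^lV\cos(\lambda_jx-\varphi)\,dx .\tag{24}$$

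*Uniform matter.* Here $R_j=\Phi\,{\rm sinc}(\Delta_{j1}-f)$. Choosing $\Delta_{31}=p+f$ and $\Delta_{21}=q+f$ gives $8\mathcal A=16K(p,q)$. So eq. (15) is sharp.

*Symmetric profiles.* Let $\lambda_2/\lambda_3$ be any irrational number. By Kronecker's theorem, $(\lambda_2x,\lambda_3x)$ modulo $2\pi$ comes arbitrarily close to any given pair of angles, at arbitrarily large $x$. We can therefore choose $0<x_1<\dots<x_N<l$ so that, modulo $2\pi$ and to any desired accuracy,

$$\lambda_2x_k\simeq\lambda_3x_k\simeq\frac{kf}{N},\qquad \Delta_{21}\simeq f+\frac\pi2-\gamma,\qquad\Delta_{31}\simeq f+\frac\pi2+\gamma .$$

Put thin slabs of column $f/N$ at $\pm x_k$. Inside them $\varphi$ differs from $\pm kf/N$ by at most $f/N$. As $N\to\infty$ and the widths and phase errors tend to zero, $R_j\to\Phi$. Equation (24) then tends to $4(\Phi+2\cos\gamma)^2\sin2\gamma$. So eq. (12) is sharp.

*Arbitrary profiles.* Put $N$ thin slabs of column $\Phi/N$ at distances $y_1<\dots<y_N<L$ from the source. Choose

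$$\lambda_2y_k\simeq\lambda_3y_k\simeq\frac\pi2+\frac{k\Phi}N,\qquad \lambda_{2,3}L\simeq\Phi+\pi\pm\gamma .$$

In eq. (6) every slab then adds in phase with the vacuum term. In the same limit $z_{2,3}\to-(1+\Phi)e^{\mp i\gamma}z_1$, with $|z_1|=1$. This triangle has area $r\sin\gamma\,(1+r\cos\gamma)$. So eq. (9) is sharp.

**Equation (23).** Put thin slabs of column $f/N$ at $\pm x_k$, with $\lambda_3x_k=kf/N$ modulo $2\pi$. Then $R\to\Phi$ as $N\to\infty$. Adding $\pi$ to all these phases gives $R\to-\Phi$ instead. Choose $l>x_N$ so that $\Delta$ maximizes eq. (23), and give $R$ the sign of $\sin(\Delta-f)$.

Now increase $l$ and all the $x_k$ by the same large multiple of $2\pi/\lambda_3$. This changes neither $R$ nor $\Delta$ modulo $2\pi$. It sends $X\to1$, because $\varphi=0$ in the central gap. Equation (22) then tends to $G_0$.

**Equation (20).** Keep the mixing angles fixed, with $\theta_*=\theta_{13}+\frac14\Phi\sin2\theta_{13}$, and let $\lambda_2\to\lambda_1=0$. At zeroth order in $\Delta_{21}$,

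$$\psi=\cos\vartheta\,e^{i\eta}\,v+\sin\vartheta\,e^{i\eta'}e_3 .$$

In vacuum only $\eta'$ changes. A thin slab of infinitesimal column $d\varphi$, placed where $\eta'-\eta=-\pi/2$ modulo $2\pi$, produces

$$d\vartheta=s_{13}c_{13}\,d\varphi,\qquad d\eta=-c_{13}^2\,d\varphi,\qquad d\eta'=-s_{13}^2\,d\varphi .$$

Use many such slabs with total column $f$, then a long vacuum gap, then the mirror image of the slabs. In the limit of many slabs, the state at the midpoint has

$$\vartheta=\theta_*,\qquad \eta=-c_{13}^2f,\qquad \eta'=-\Delta-s_{13}^2f .$$

The gap dominates the integral for $A$, so $A/(\epsilon L)\to-i\cos\theta_*\,e^{i\eta}$.

Let $W$ be $S(0,-l)$ restricted to the plane of $v$ and $e_3$. It has determinant $e^{-i(\Delta+f)}$, and the full evolution in this plane is $W^TW$. Unitarity of $W$ gives

$$B=(Wt)\cdot(Wu)=i\,e^{-i(\Delta+f)}\sin2\theta_*\,\sin(\eta'-\eta).$$

By eq. (17), the ratio of $|P_T|$ to the bound (20) tends to

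$$\big|\sin(\Delta+s_{13}^2f)\,\sin(\Delta+s_{13}^2f-c_{13}^2f)\big| .$$

Adjust the gap so that $\Delta+s_{13}^2f=\frac\pi2+\frac12c_{13}^2f$ modulo $2\pi$. The ratio is then $\cos^2(c_{13}^2\Phi/4)$, as stated in Section 4.

## References

[1] C. Jarlskog, Phys. Rev. Lett. 55 (1985) 1039.

[2] L. Wolfenstein, Phys. Rev. D 17 (1978) 2369.

[3] P. I. Krastev and S. T. Petcov, Phys. Lett. B 205 (1988) 84.

[4] H. Yokomakura, K. Kimura and A. Takamura, hep-ph/0009141.

[5] G. Barenboim, S. J. Parke and A. Sánchez Vargas, arXiv:2611.27985.

[6] S. J. Parke and T. J. Weiler, hep-ph/0011247.

[7] S. T. Petcov and Y.-L. Zhou, arXiv:1806.09112; P. B. Denton and S. J. Parke, arXiv:1902.07185; X. Wang and S. Zhou, arXiv:1908.07304.

[8] E. Kh. Akhmedov, P. Huber, M. Lindner and T. Ohlsson, hep-ph/0105029.

[9] H. Yokomakura, K. Kimura and A. Takamura, hep-ph/0207174.

[10] K. Kimura, A. Takamura and H. Yokomakura, hep-ph/0407126; E. Kh. Akhmedov, M. Maltoni and A. Yu. Smirnov, arXiv:0804.1466.

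[11] O. M. Bitter, A. de Gouvêa and K. J. Kelly, arXiv:2412.13287.

[12] C. Lunardini and A. Yu. Smirnov, hep-ph/0002152.

[13] V. A. Naumov, Int. J. Mod. Phys. D 1 (1992) 379; P. F. Harrison and W. G. Scott, hep-ph/9912435.

[14] E. Kh. Akhmedov, Sov. J. Nucl. Phys. 47 (1988) 301; P. I. Krastev and A. Yu. Smirnov, Phys. Lett. B 226 (1989) 341.
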